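# The Exact Complexity of Affine Betweenness with a Unary Predicate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiello and van Benthem asked for the monadic $\Pi^1_1$-theory of the affine real plane $(\mathbb R^2,\beta)$. Kuusisto, Meyers and Virtema proved it $\Pi^1_1$-hard, even with a single unary predicate. We show that for every $n\ge2$ the theory of $(\mathbb R^n,\beta)$ is $\Pi^2_1$-complete. This complexity is already attained by the modal logic of betweenness with one propositional letter, which lies inside the three-variable fragment. The modal lower bound holds over every convex set of dimension at least two. For all sets that extend linearly in $2D$, we raise the known first-order lower bound from $\Sigma^0_1$ to $\Pi^1_1$, which is optimal. We also treat finite and semialgebraic predicates.

## 1 Introduction

Elementary geometry is decidable, by Tarski's theorem [16]. Logics of space usually speak about regions as well as points, and it is natural to ask what this addition costs. The basic test case is affine geometry, where the only primitive is the betweenness relation $\beta$ and regions are unary predicates.

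Aiello and van Benthem [2] conjectured that the first-order theory of all expansions of $(\mathbb R^2,\beta)$ by unary predicates is decidable. Kuusisto, Meyers and Virtema [14] refuted this. They proved that the theory is $\Pi^1_1$-hard for $\mathbb R^n$, $n\ge2$, and $\Sigma^0_1$-hard for every set $T\subseteq\mathbb R^n$ that *extends linearly in* $2D$. For finite predicates they proved $\Pi^0_1$-hardness. The journal version [15] obtains the same bounds with a single predicate, and these are the strongest earlier results we know of. Both papers suggest looking for decidability in fragments of the language.

The most prominent fragment is the *modal logic of betweenness* [2, 3]. Its only modality is binary: $\varphi\circ\psi$ holds at the points that lie between a point satisfying $\varphi$ and a point satisfying $\psi$. This language has three variables, no names for points, and no operation for prolonging a segment. We know of no earlier undecidability result for it over $\mathbb R^n$.

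We determine the complexity of the full theory and show that the modal fragment is no simpler. All bounds in the following table use one predicate or one letter, and $n\geq 2$.

| $T$ | Bound in [15] | Bound proved here | Fragment used here |
|---|---|---|---|
| $\mathbb R^n$ | $\Pi^1_1$-hard | $\Pi^2_1$-complete | modal |
| convex, of dimension $\ge2$ | $\Sigma^0_1$-hard | $\Pi^2_1$-hard | modal |
| any subset of $\mathbb R^n$ with an interior point | $\Sigma^0_1$-hard | $\Pi^2_1$-hard | three variables |
| $\mathbb Q^n$ | $\Sigma^0_1$-hard | $\Pi^1_1$-complete | modal |
| any set extending linearly in $2D$ | $\Sigma^0_1$-hard | $\Pi^1_1$-hard | three variables |

In particular, the modal logic of the plane does not lie in the analytical hierarchy, and one of its formulae is satisfiable exactly when the continuum hypothesis holds. Over $\mathbb R^n$, decidability returns with two variables, with no predicate, or in dimension one. We also show that "three variables" cannot be replaced by "modal" in the last row.

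Tilings of a countable grid cannot give $\Pi^2_1$-hardness, so we reduce from systems of equations between sets of reals instead. Several ingredients have precedents. The use of two pencils of lines as coordinates comes from [14], and the underlying ruler constructions are the classical Möbius nets. The treatment of formulae as sets of assignments is that of cylindric set algebras [9]. Digit codings in equations over sets of integers were used by Jeż and Okhotin [10]. Halpern [8] proved that Presburger arithmetic with unary predicates is $\Pi^1_1$-complete, and Abadi and Halpern [1] obtained $\Pi^2_1$-completeness for probability logics built on the real field. Most of the work below goes into making such a coding function in the modal language with one letter.

Algebras of betweenness are studied in [6], and the hybrid logic of betweenness on the line in [7]. The modal logic of incidence in projective planes is decidable [18]. Intermediate logics of finite convex hulls, which have a different language and semantics, appear in [11]. There are general undecidability theorems for associative modalities [12, 13]. The theorem of [12] concerns logics valid in $(\mathcal P(\mathbb N),\cup)$. That frame refutes $p\to\neg(\top\circ\neg(\top\circ p))$, which is valid for betweenness, so the theorem does not apply here.

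Section 2 fixes notation and develops the source problems of our reductions. Section 3 shows how the modal language can define points. Section 4 proves the main theorems and their sharpness, and Section 5 deals with restricted predicates.

## 2 Preliminaries

### 2.1 Logics and structures

For nonempty $T\subseteq\mathbb R^n$, let $\beta(x,y,z)$ mean that $y$ lies on the closed segment $[x,z]$. We write $\mathrm{Th}(T)$ for the first-order theory of all expansions of $(T,\beta)$ by unary predicates. This is the monadic $\Pi^1_1$-theory of $(T,\beta)$. Its fragment with one predicate and three reusable variables is $\mathrm{Th}^3_1(T)$.

Modal formulae are built from letters by Boolean connectives and $\circ$. Letters denote arbitrary subsets of $T$, and
$$A\circ B=\{x\in T\mid x\in[a,b]\text{ for some }a\in A,\ b\in B\}.$$
Products are bracketed to the left, and $A^k$ is the product of $k$ copies of $A$. We write $\mathrm{ML}(T)$ for the set of formulae that denote $T$ under every valuation, and $\mathrm{ML}_1(T)$ for its one-letter fragment. The standard translation [4] uses three variables. It reduces $\mathrm{ML}_1(T)$ to $\mathrm{Th}^3_1(T)$ and $\mathrm{ML}(T)$ to $\mathrm{Th}(T)$.

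A *term* is built from letters by $\cap,\cup,\setminus,\circ$. A *condition* is a finite conjunction of equations and inequations between terms. Since $A\circ T=T$ whenever $A\ne\emptyset$, every condition is expressed by a modal formula in the same letters. Terms are *local*: if all letters denote subsets of a convex set $\Delta$, then so do all terms, and they have the same values in $T$ as in $T\cap\Delta$.

A set $A\subseteq\mathbb N$ is $\Sigma^1_1$ if it has the form $\{m\mid\exists Z\subseteq\mathbb N\ \psi(m,Z)\}$ with $\psi$ arithmetical. It is $\Sigma^2_1$ if it has the form $\{m\mid\exists\mathcal Z\subseteq2^\omega\ \psi(m,\mathcal Z)\}$, where $\psi$ may quantify over $\mathbb N$ and $2^\omega$. The $\Pi$-classes consist of the complements. All reductions are computable and many-one.

### 2.2 Geometric betweenness structures

Let $K$ be a subfield of $\mathbb R$. A set $T\subseteq K^n$ is *$K$-convex* if it is closed under convex combinations with coefficients in $K$. Its dimension $d$ is that of its affine hull. After an affine change of coordinates over $K$, we have $K^d\cap\Omega\subseteq T\subseteq K^d$ for some open ball $\Omega\subseteq\mathbb R^d$.

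In a $K$-convex set, $A_1\circ\dots\circ A_k$ consists of the $K$-points of the polytopes $\operatorname{conv}(a_1,\dots,a_k)$ with $a_i\in A_i$. We will also use that if two flats spanned by $K$-points meet in exactly one point, then that point is a $K$-point.

Following [14], a set $T$ *extends linearly in* $2D$ if it contains all points of $S$ near some point of $S$, for a set $S$ with these properties:

- $S$ lies in a plane but not in a line;
- $S$ is dense in every line through two of its points;
- if two distinct such lines meet, then their common point is in $S$.

Let $\mathcal Q$ be the set of rays from the origin in $[0,\infty)^3$. We identify it with the triangle $x_1+x_2+x_3=1$, which gives it lines and betweenness. Write $\langle x,y\rangle$, $h$ and $v$ for the rays through $(x,y,1)$, $(1,0,0)$ and $(0,1,0)$. The points $\langle x,y\rangle$ form an ordinary quadrant, whose horizontal lines meet at $h$ and whose vertical lines meet at $v$.

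A *chart* is a map $g:\mathcal Q\to\mathbb R^n$ of the form
$$g(x_1,x_2,x_3)=\frac{\sum_i w_ix_ia_i}{\sum_i w_ix_i},$$
where $a_1,a_2,a_3$ are not collinear and all $w_i>0$. It is an isomorphism of betweenness structures onto a triangle. Given a triangle and an interior point, some chart sends $h,v,\langle0,0\rangle$ to the vertices and $\langle1,1\rangle$ to that point.

A *net* is a finite sequence of distinct rational points of $\mathcal Q$ that begins with $h,v,\langle0,0\rangle,\langle1,1\rangle$, and in which every later point is the intersection of two distinct lines, each through two earlier points.

**Lemma 2.1.** *Every finite set of rational points of $\mathcal Q$ is contained in a net, which can be computed from the set.*

*Proof.* Horizontal and vertical lines give $\langle1,0\rangle$ and $\langle0,1\rangle$. The line through $\langle0,0\rangle$ and $\langle1,1\rangle$ meets the line $hv$ in a point $\delta$. The line through $\langle i,0\rangle$ and $\delta$ meets $y=1$ in $\langle i+1,1\rangle$, and a vertical line then gives $\langle i+1,0\rangle$. By symmetry and further horizontal and vertical lines, we obtain all $\langle i,j\rangle$ with $i,j\in\mathbb N$.

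For $j>0$, the line through $\langle0,0\rangle$ and $\langle i,j\rangle$ meets $hv$ in the ray through $(i,j,0)$ and meets $y=1$ in $\langle i/j,1\rangle$. Symmetrically we obtain all rational points $\langle1,y\rangle$. Horizontal and vertical lines give the remaining rational points. ∎

**Lemma 2.2.**

*(a) Let $\mathcal N$ be a net containing $\langle1,0\rangle$. A map $f:\mathcal N\to\mathbb R^n$ that preserves $\beta$ and its negation is the restriction of a chart.*

*(b) If $T$ extends linearly in $2D$, then some chart maps all rational points of $\mathcal Q$ into $T$.*

*Proof.* (a) The map $f$ is injective, since $\beta(x,y,x)$ means $x=y$. The points $f(h),f(v),f\langle0,0\rangle$ are not collinear. The point $f\langle1,0\rangle$ is strictly between $f\langle0,0\rangle$ and $f(h)$, and $f\langle1,1\rangle$ is strictly between $f\langle1,0\rangle$ and $f(v)$. Hence some chart agrees with $f$ on the first four points. By induction along the net, it agrees with $f$ everywhere.

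(b) Let $S$ be as in the definition. By density, $S$ contains the vertices of a triangle $\Delta$ with $S\cap\Delta\subseteq T$. Choose points of $S$ inside two of its sides and join them to the opposite vertices. These lines meet in an interior point of $\Delta$ that belongs to $S$. The corresponding chart maps every net into $S\cap\Delta$, by induction along the net. Now apply Lemma 2.1. ∎

### 2.3 Systems of set constraints

A *system* is a finite set of constraints on variables ranging over subsets of $[0,1]$. There are three kinds of constraint:

- *Boolean:* an equation between expressions built from variables and the constants $\{0\},\{1\}$ by $\cap,\cup,\setminus$;
- *mixing:* $X=\lambda Y+(1-\lambda)Z$, where $\lambda\in(0,1)$ is rational and $+$ is the Minkowski sum;
- *fullness:* $X=[0,1]$.

A system without fullness constraints is *plain*. A solution is *rational* if all its sets are contained in $\mathbb Q$.

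In Boolean constraints we also allow expressions $a_0+\sum_i a_iX_i$ with rational $a_0\geq0$ and $a_i>0$. This is only an abbreviation. After the whole constraint is scaled by a small positive rational, each such expression is a convex combination of variables, $\{0\}$ and $\{1\}$. It can then be named by new variables and mixing constraints. The new variables have rational values, or finite values, whenever the old ones do.

Call $D\subseteq2^\omega$ *admissible* if it contains $0^\omega$ and is closed under deleting the first bit. Let $\mathfrak D=(D,S_0,S_1)$, where $S_a(\alpha,\gamma)$ means that $\alpha$ is the bit $a$ followed by $\gamma$. Given a base $b$, put $|\alpha|=\sum_{i\ge0}\alpha(i)b^{-i-1}$ and $|D|=\{|\alpha|:\alpha\in D\}$.

**Lemma 2.3.** *Let $\varphi$ be a relational first-order sentence, possibly involving $S_0,S_1$. One can compute a base $b\geq5$ and a plain system $\Sigma_\varphi$, with a distinguished variable $C$, such that the following hold.*

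*(a) In every solution, $C=|D|$ for an admissible $D$ such that some expansion of $\mathfrak D$ satisfies $\varphi$.*

*(b) Every such $D$ arises from a solution. This solution is rational if all members of $D$ are eventually zero, and its sets are finite if $D$ is finite.*

*Proof.* Using equality and extra variables, rewrite $\varphi$ so that its connectives are $\neg,\wedge,\exists$, its variables are among $x_0,\dots,x_{k-1}$ with $k\ge2$, and its atoms have the form $R(x_0,\dots,x_{r-1})$ or $x_i=x_j$ with $i\ne j$.

Put $b=2^k+1$. Code a tuple $(\alpha_0,\dots,\alpha_{k-1})$ by $\sum_i2^i|\alpha_i|$. The base-$b$ digits of this sum are at most $b-2$, so the coding is injective.

Take variables $C,C'$ with the constraints
$$\{0\}\subseteq C,\qquad bC\subseteq C\cup(1+C),\qquad bC'\subseteq C'\cup(1+C').$$
If $x\in C$, repeated use of the second constraint gives bits $a_i$ such that, for every $m$, we have $x=\sum_{i<m}a_ib^{-i-1}+b^{-m}y_m$ with $y_m\in C\subseteq[0,1]$. Hence $C=|D|$ for an admissible $D$. Likewise $C'\subseteq|2^\omega|$.

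The set $U=\sum_{i<k}2^iC$ codes $D^k$. For each $r$-ary relation symbol $R$, take a variable $Y_R\subseteq\sum_{i<r}2^iC$. It codes an $r$-ary relation on $D$. For $S_0$ and $S_1$, require
$$Y_{S_a}=(C+2C)\cap\big(a/b+(2+1/b)C\big).$$
This gives the intended relations, because $|a\gamma|=(a+|\gamma|)/b$.

For each subformula $\psi$, take a variable $X_\psi$. Require
$$X_{R(x_0,\dots,x_{r-1})}=Y_R+\sum_{r\le i<k}2^iC,\qquad X_{x_i=x_j}=(2^i+2^j)C+\sum_{l\ne i,j}2^lC,$$
$$X_{\neg\psi}=U\setminus X_\psi,\qquad X_{\psi\wedge\chi}=X_\psi\cap X_\chi .$$
For each subformula $\exists x_i\psi$, take a fresh variable $Y\subseteq\sum_{l\ne i}2^lC$ and require
$$X_{\exists x_i\psi}=Y+2^iC,\qquad X_\psi\subseteq Y+2^iC,\qquad Y+\frac{2^i}{b-1}\subseteq X_\psi+2^iC'.\tag{1}$$
Finally, require $X_\varphi=U$.

We claim that in any solution $X_\psi$ codes the set of assignments satisfying $\psi$. Only the quantifier step needs comment. The second constraint in (1) says that $Y$ includes the projection of $X_\psi$ along coordinate $i$. For the converse, let $y\in Y$. The third constraint gives $y+2^i/(b-1)=x+2^i|\gamma|$ with $x\in X_\psi$ and $\gamma\in2^\omega$. Thus $x=y+2^i|\bar\gamma|$, where $\bar\gamma$ is the bitwise complement of $\gamma$. By injectivity of the coding, $y$ is the projection of $x$. This proves (a).

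For (b), give the variables the meanings just described, and put $C'=\{|\bar\alpha|:\alpha\in D\}$. ∎

**Lemma 2.4.**

*(a) For every $\Sigma^1_1$ set $A$ there is a computable sequence of plain systems $\Sigma_m$ such that $\Sigma_m$ has a rational solution if $m\in A$, and no solution if $m\notin A$.*

*(b) For every $\Sigma^2_1$ set $A$ there is a computable sequence of systems $\Sigma_m$ such that $\Sigma_m$ is solvable iff $m\in A$.*

*Proof.* In any $\mathfrak D$, the sequence $z=0^\omega$ is defined by $S_0(z,z)$. Let $\nu$ say that $D$ is closed under prefixing either bit, that $\neg\mathrm{Nat}(z)$, and that for all $x$,
$$\mathrm{Nat}(x)\leftrightarrow S_1(x,z)\vee\exists y\,(\mathrm{Nat}(y)\wedge S_0(x,y)).$$
This forces $\mathrm{Nat}=\{0^i10^\omega\mid i\in\mathbb N\}$. These sequences belong to $\mathrm{Nat}$ by induction. Conversely, if $0^i1\gamma\in\mathrm{Nat}$, then $1\gamma\in\mathrm{Nat}$, and so $\gamma=z$.

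Identify $0^i10^\omega$ with $i$. Add to $\nu$ the recursion equations for addition and multiplication, written relationally. Also add the clauses that $\mathrm{Bit}(0,x)$ holds iff $x$ begins with $1$, and that $\mathrm{Bit}(i+1,ay)$ holds iff $\mathrm{Bit}(i,y)$ does. All these symbols then have their standard meanings.

Let $\varphi_m$ be the conjunction of $\nu$ with the formula $\psi(m,\cdot)$ from the definition of $A$. Here $Z$ or $\mathcal Z$ is read as a unary relation symbol, number quantifiers range over $\mathrm{Nat}$, and quantifiers over $2^\omega$ range over $D$.

For (a), take $\Sigma_m=\Sigma_{\varphi_m}$. When $m\in A$, let $D$ consist of the eventually zero sequences.

For (b), add to $\Sigma_{\varphi_m}$ the constraints $I=[0,1]$ and $I\subseteq C+\dots+C$, with $b-1$ summands. They hold when $D=2^\omega$, since every base-$b$ digit is a sum of $b-1$ bits. It remains to see that they force $D=2^\omega$.

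Suppose that $\alpha$ is not eventually constant, and write $(b-1)|\alpha|=\sum_{j=1}^{b-1}|\alpha_j|$ with $\alpha_j\in D$. The left side has a unique base-$b$ expansion, whose digits are $0$ and $b-1$. There are no carries on the right side. Hence every $\alpha_j$ equals $\alpha$, and $\alpha\in D$. Writing $1$ as such a sum shows that $1^\omega\in D$. Closure under prefixing supplies the other eventually constant sequences. ∎

## 3 Expressivity of the betweenness modality

The modal language has no direct way to say that a set is a single point, because $\beta$ is not strict. We first show that auxiliary letters can enforce this in any fixed dimension.

**Lemma 3.1.** *For each $d\ge2$ there is a condition $\mathrm{Pt}_d(o,a,c_0,\dots,c_d)$ with the following properties in every $K$-convex set $T\subseteq K^d$ of dimension $d$.*

*(a) If the condition holds, then $o$ is a singleton.*

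*(b) The condition holds if $a$ is the vertex set of a $d$-simplex $\Delta'$, the $c_i$ are the singletons of the vertices of a $d$-simplex whose interior contains $\Delta'$, and $o$ is a singleton in the interior of $\Delta'$.*

*Proof.* Put $W=a^{d+1}$. Let $F_j$ be the product of the $c_i$ with $i\ne j$, and put $G_j=F_j\setminus\bigcup_{i<j}F_i$. The condition is the conjunction of:

1. $o\ne\emptyset$ and $o\circ o\subseteq o$;
2. $o\subseteq W$ and $o\cap a^d=\emptyset$;
3. $o\subseteq c_0\circ\dots\circ c_d$, and $(F_j\circ F_j)\cap W=\emptyset$ for all $j$;
4. $(o\circ G_i)\cap(o\circ G_j)\subseteq o$ for all $i\ne j$.

In case (b), the $F_j$ are the facets of the outer simplex and the $G_j$ partition its boundary. Segments from an interior point to distinct boundary points share only that interior point. So the condition holds.

For (a), fix $u\in o$. By item 2 and Carathéodory's theorem, $u$ is interior to a $d$-simplex $\Delta'$ with vertices in $a$. We have $T\cap\Delta'\subseteq W$ and $T\cap\partial\Delta'\subseteq a^d$. A segment from $u$ to a point of $o$ outside $\Delta'$ would cross $\partial\Delta'$ in a $K$-point, contrary to items 1 and 2. Hence $o\subseteq\Delta'$.

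In the same way, item 3 shows that $u$ is interior to a $d$-simplex $\Delta$ with one vertex in each $c_i$. The set $T\cap\partial\Delta$ is covered by the $F_j$ and therefore misses $W$. So no segment from $u$ to a vertex of $\Delta'$ reaches $\partial\Delta$. Thus $\Delta'$ lies in the interior of $\Delta$.

Suppose that $o$ contains a point $u'\ne u$. Take a plane $\Pi$ spanned by $u,u'$ and a third $K$-point. The line $uu'$ meets the polygon $\Pi\cap\partial\Delta$ in two points $z,z'$. Let $\gamma$ be one of the two open arcs between them. The $K$-points are dense in $\gamma$, and each of them lies in exactly one $G_j$.

Let $y,y'$ be distinct $K$-points of $\gamma$. The points $u,u',y,y'$ lie on the boundary of the convex region enclosed by $\gamma$ and $[z,z']$. So, after possibly interchanging $y$ and $y'$, the segments $[u,y']$ and $[u',y]$ cross. The crossing point $x$ is a $K$-point, and hence lies in $T$.

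The lines $uy$ and $u'y$ are distinct. Therefore, uniformly on any compact subarc of $\gamma$, the distance from $x$ to $y$ tends to zero with the distance from $y'$ to $y$. Since $\Delta'$ has positive distance from $\partial\Delta$, we get $x\notin o$ whenever $y,y'$ are sufficiently close points of that subarc. By item 4, such points lie in the same $G_j$. By density, all $K$-points of $\gamma$ lie in a single $G_j$.

Now choose $K$-points $y,y'\in\gamma$ close to $z,z'$, respectively. The segment $[y,y']$ meets the interior of $\Delta'$, so it contains a $K$-point of $\Delta'$. That point lies in $(F_j\circ F_j)\cap W$, contradicting item 3. ∎

Next we store finitely many named points, together with an arbitrary subset of finitely many lines, in one set. The idea is to surround the data with nested cross-polytopes and to peel these off by terms.

**Lemma 3.2.** *Given $d\ge2$ and $s\geq1$, one can compute terms $\theta_1,\dots,\theta_s$ in the single letter $p$ with the following property. Let $K$ be $\mathbb Q$ or $\mathbb R$, let $\Omega$ be an open ball, and let $K^d\cap\Omega\subseteq T\subseteq\mathbb R^d$. Then there is an open ball $B\subseteq\Omega$ such that, for all $q_1,\dots,q_s\in B\cap\mathbb Q^d$ and every $E\subseteq B\cap K^d$ covered by finitely many lines, there is a finite $L\subseteq T\setminus B$ for which $p=L\cup E$ gives $\theta_i=\{q_i\}$ for all $i$.*

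*Proof.* Define
$$t_1=p,\qquad H_j=t_j^{\,d+1}\setminus t_j,\qquad t_{j+1}=t_j\cap(H_j\circ H_j),\qquad \ell_j=t_j\setminus t_{j+1},$$
$$\theta_i=\ell_{2i-1}^{\,2}\cap\ell_{2i}^{\,2}\cap\ell_{2s+1}^{\,d+1}.$$

We may assume that $0\in\Omega$. Fix rational bases $(e_l)$ and $(f_l)$ of $\mathbb R^d$ such that no vector of one is parallel to a vector of the other. With $l$ ranging over $1,\dots,d$, put
$$L_{2i-1}=\{q_i\pm r_{2i-1}e_l\},\qquad L_{2i}=\{q_i\pm r_{2i}f_l\},\qquad L_{2s+1}=\{\pm r_{2s+1}e_l\}.$$
Choose the positive rationals $r_1,\dots,r_{2s+1}$, and then the radius of a ball $B$ about $0$, each sufficiently small in terms of the preceding choices. Then, for all $q_i\in B$, each of the sets
$$\Omega,\ \operatorname{conv}L_1,\ \dots,\ \operatorname{conv}L_{2s+1},\ B$$
contains the next in its interior. Let $L$ be the union of the $L_j$.

We show by induction that $t_j=E\cup\bigcup_{i\ge j}L_i$ for $j\le2s+2$. Assume this for some $j\le2s+1$. Then $H_j\subseteq\operatorname{conv}L_j\setminus L_j$. The points of $L_j$ are extreme, so they are not in $H_j\circ H_j$.

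Any other point $x\in t_j$ is a $K$-point interior to $\operatorname{conv}L_j$. Take a rational vector $w$ that is not parallel to any of the lines covering $E$. For small rational $\varepsilon>0$, the points $x\pm\varepsilon w$ are $K$-points of $\operatorname{conv}L_j$ outside $t_j$. By Carathéodory's theorem they belong to $t_j^{\,d+1}$. So $x\in H_j\circ H_j$, which completes the induction.

Thus $\ell_j=L_j$. A segment between two vertices of a cross-polytope is either an axis or contained in the boundary. Since $\operatorname{conv}L_{2s+1}$ is interior to all the earlier polytopes, a point of $\theta_i$ lies on an axis of $L_{2i-1}$ and on an axis of $L_{2i}$. It therefore equals $q_i$. Conversely, $q_i$ belongs to all three sets in the definition of $\theta_i$. ∎

## 4 Geometric structures with highly undecidable theories

### 4.1 Rows and constraints

Let $\Sigma$ be a system. We first normalise it in two ways.

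First, we accompany each constraint $X=[0,1]$ by $X=\frac12X+\frac12X$.

Second, we arrange that the variables are $X_0,\dots,X_{N-1}$ and that every mixing constraint has the form
$$X_m=\lambda X_i+(1-\lambda)X_j,\qquad i<m<j,\quad\lambda=\frac{j-m}{j-i}.\tag{2}$$
For $\lambda=r/s$, take a fresh block of indices $i,\dots,j=i+s$, put $m=j-r$, and equate $X_m,X_i,X_j$ with the three original variables. Unused variables may be given the value $\emptyset$.

Compute a net $\mathcal N$ containing $\langle\frac12,1\rangle$ and all points $\langle0,j\rangle,\langle1,j\rangle$ with $j\le N$. Take a letter $n_q$ for each $q\in\mathcal N$, and one more letter $p$. Define the terms
$$R_j=n_{\langle0,j\rangle}\circ n_{\langle1,j\rangle},\qquad U_j=p\cap R_j,\qquad U_j^\uparrow=(U_j\circ n_v)\cap R_N .$$
The set $X_j$ will be stored on the row $R_j$, and sets will be compared on the top row $R_N$. Let $\Gamma_\Sigma$ be the conjunction of the following.

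1. For all $q,r,s\in\mathcal N$: the inclusion $n_r\subseteq n_q\circ n_s$ if $\beta(q,r,s)$ holds in $\mathcal Q$, and the equation $n_r\cap(n_q\circ n_s)=\emptyset$ otherwise.
2. The Boolean and fullness constraints of $\Sigma$, with $X_j,\{0\},\{1\},[0,1]$ replaced by $U_j^\uparrow,n_{\langle0,N\rangle},n_{\langle1,N\rangle},R_N$, respectively.
3. The equation $U_m=(U_i\circ U_j)\cap R_m$ for each constraint (2).

For terms $A,A',R$, let $\mathrm{cross}(A,A',R)$ abbreviate
$$\forall x\in A\ \forall y\in A'\ \exists z\in R\ \ \beta(x,z,y).$$
We use two side requirements, both expressible with three variables.

- **(S)** Every $n_q$ is a singleton.
- **(C)** $\mathrm{cross}(U_j,n_v,R_N)$ holds for all $j<N$, and $\mathrm{cross}(U_i,U_j,R_m)$ holds for each constraint (2).

By Lemma 2.2(a), item 1 and (S) imply that there is a chart $g$ with $n_q=\{g(q)\}$ for all $q\in\mathcal N$. For such a chart, write
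$$Y^{(j)}=\{g\langle x,j\rangle\mid x\in Y\},\qquad J=\{x\in[0,1]\mid g\langle x,N\rangle\in T\}.$$

**Lemma 4.1.** *Suppose that a valuation on an arbitrary $T\subseteq\mathbb R^n$ satisfies $\Gamma_\Sigma$, (S) and (C). Put $X_j=\{x\in[0,1]\mid g\langle x,j\rangle\in p\}$.*

*(a) These sets satisfy all Boolean and mixing constraints of $\Sigma$.*

*(b) If $\Sigma$ is not plain, then $J$ contains $0$ and $1$ and is closed under midpoints. If in addition $J$ is comeagre in $[0,1]$, then the sets $X_j$ solve $\Sigma$.*

*Proof.* We have $R_j=T\cap[0,1]^{(j)}$ and $U_j=X_j^{(j)}$. The segment from $\langle x,j\rangle$ to $v$ meets the line $y=N$ only at $\langle x,N\rangle$. The segment from $\langle x,i\rangle$ to $\langle x',j\rangle$ meets the line $y=m$ only at $\langle\lambda x+(1-\lambda)x',m\rangle$. Requirement (C) says that the images of the relevant crossing points belong to $T$. Hence
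$$U_j^\uparrow=X_j^{(N)},\qquad (U_i\circ U_j)\cap R_m=\big(\lambda X_i+(1-\lambda)X_j\big)^{(m)}.\tag{3}$$
Items 2 and 3 now give (a). They also give $X_j=J$ for each fullness constraint $X_j=[0,1]$.

By the first normalisation, $J=\frac12J+\frac12J$. Also $0,1\in J$, since the ends of the top row are named points. Suppose that $J$ is comeagre, and let $0<t<1$. Both $J$ and $2t-J$ are comeagre near $t$, so they intersect. Thus $t$ is a midpoint of two points of $J$, and $J=[0,1]$. ∎

**Lemma 4.2.** *Let $K$ be $\mathbb Q$ or $\mathbb R$, and let $(X_j)$ be a solution of $\Sigma$ in subsets of $K$. Let $g$ be a chart that maps the $K$-points of $\mathcal Q$ into $T$. Put $n_q=\{g(q)\}$, and let $p\subseteq T$ meet $g(\mathcal Q)$ exactly in $E=\bigcup_jX_j^{(j)}$. Then $\Gamma_\Sigma$, (S) and (C) hold.*

*Proof.* Item 1 and (S) are immediate. The crossing points in the preceding proof are images of $K$-points, so (C) and (3) hold. If there is a fullness constraint, then $K=\mathbb R$ and $R_N=[0,1]^{(N)}$. Items 2 and 3 follow. ∎

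### 4.2 The lower bounds

**Theorem 4.3.** *Let $T$ be $K$-convex of dimension at least two. Then $\mathrm{ML}_1(T)$ is $\Pi^1_1$-hard. If $K=\mathbb R$, then $\mathrm{ML}_1(T)$ is $\Pi^2_1$-hard.*

*Proof.* Assume that $K^d\cap\Omega\subseteq T\subseteq K^d$. Given $\Sigma$, form the condition
$$\Gamma_\Sigma\wedge\bigwedge_{q\in\mathcal N}\mathrm{Pt}_d(n_q,\ a_0\cup\dots\cup a_d,\ c_0,\dots,c_d).$$
Replace the letters $n_q,a_i,c_i$ by distinct terms $\theta_l$ from Lemma 3.2. The result is a condition $\Gamma^*_\Sigma$ in the single letter $p$.

Suppose that some value of $p$ satisfies $\Gamma_\Sigma^*$. Then (S) holds by Lemma 3.1(a), so the chart $g$ exists. Each crossing point required by (C) is the unique intersection of two segments with endpoints in $T$. It is therefore a $K$-point and belongs to $T$. So (C) holds. If $K=\mathbb R$, then also $J=[0,1]$. By Lemma 4.1, $\Sigma$ is solvable, provided that $\Sigma$ is plain or $K=\mathbb R$.

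Conversely, suppose that $\Sigma$ has a rational solution, or that $K=\mathbb R$ and $\Sigma$ has any solution. Apply Lemma 3.2 with the field $\mathbb Q$ in the first case and $\mathbb R$ in the second, obtaining a ball $B$. Inside $B$ choose two $d$-simplices and a triangle, all with rational vertices, so that the first simplex contains the second in its interior and the second contains the triangle in its interior. Let $g$ be a chart onto the triangle with all $w_i=1$, and let $E$ be as in Lemma 4.2.

Lemma 3.2 provides a value $p=L\cup E$ under which the terms substituted for $c_i$, $a_i$ and $n_q$ name the vertices of the outer simplex, the vertices of the inner simplex, and the points $g(q)$, respectively. By Lemmas 3.1(b) and 4.2, this value satisfies $\Gamma^*_\Sigma$.

For the systems $\Sigma_m$ of Lemma 2.4, it follows that $m\notin A$ iff the negation of the formula expressing $\Gamma^*_{\Sigma_m}$ belongs to $\mathrm{ML}_1(T)$. ∎

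**Theorem 4.4.** *Let $T\subseteq\mathbb R^n$.*

*(a) If $T$ extends linearly in $2D$, then $\mathrm{Th}^3_1(T)$ is $\Pi^1_1$-hard.*

*(b) If $T$ is a $G_\delta$ set containing a nondegenerate solid triangle, then $\mathrm{Th}^3_1(T)$ is $\Pi^2_1$-hard.*

*(c) If $T$ has an interior point relative to its affine hull, and this hull has dimension at least two, then $\mathrm{Th}^3_1(T)$ is $\Pi^2_1$-hard.*

*Proof.* (a) Take the conjunction of $\Gamma_\Sigma$, (S) and (C), and replace the $n_q$ by the terms of Lemma 3.2 for $d=2$. This gives a sentence $\Phi_\Sigma$ with one predicate and three variables. If $\Sigma$ is plain and $\Phi_\Sigma$ is satisfiable over $T$, then $\Sigma$ is solvable by Lemma 4.1.

Conversely, suppose that $\Sigma$ has a rational solution. Let $g_0$ be the chart from Lemma 2.2(b). The quantifiers in (S) and (C) range only over values of terms. By locality, it therefore suffices to satisfy $\Phi_\Sigma$ over $T\cap g_0(\mathcal Q)$. This structure is isomorphic to a planar set containing all rational points of a triangle. Lemmas 3.2 and 4.2 apply to it as in the preceding proof. Lemma 2.4(a) now gives the result.

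(b) Use the same sentence. If $\Sigma$ is solvable, Lemmas 3.2 and 4.2, with $K=\mathbb R$, satisfy $\Phi_\Sigma$ inside the triangle. Conversely, suppose that $\Phi_\Sigma$ holds and $\Sigma$ is not plain. Then $J$ is a $G_\delta$ set, and by Lemma 4.1 it contains the dyadic rationals of $[0,1]$. So $J$ is comeagre and $\Sigma$ is solvable. Apply Lemma 2.4(b).

(c) Identify the affine hull with $\mathbb R^d$. We add requirements that force $J$ to contain an interval, wherever in $T$ the chart happens to lie.

Write $a_0,a_1,a_2$ for $n_{\langle0,0\rangle},n_{\langle1,0\rangle},n_{\langle1/2,1\rangle}$, and take new letters $a_3,\dots,a_d,c$. Let $Z_j$ be the product of the $a_i$ with $i\ne j$, in increasing order of $i$, and put $Z=\bigcup_jZ_j$. To $\Gamma_\Sigma$, (S) and (C) add the following:

- the new letters are singletons, $c\subseteq a_0\circ\dots\circ a_d$, and $c\cap Z=\emptyset$;
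- $\forall x\,\exists y\in c\,\exists z\in Z\ (\beta(y,z,x)\vee\beta(y,x,z))$;
- $\mathrm{cross}(a_i\circ a_j,n_v,R_N)$ for $i<j\le2$.

Replace all letters other than $p$ by the terms of Lemma 3.2 for dimension $d$. If $\Sigma$ is solvable, we satisfy the resulting sentence as before, letting the $a_i$ name the vertices of a rational $d$-simplex in $B$ and letting $c$ name a rational interior point.

Conversely, suppose that the sentence holds, and identify singletons with points. Every point of $T$ lies on a ray from $c$ through a point of $Z$. Since $T$ has interior points, $\Delta=\operatorname{conv}(a_0,\dots,a_d)$ is a $d$-simplex. It contains $c$.

Choose an open ball $V\subseteq T$ that avoids every flat spanned by $c$ and $d-1$ of the vertices. In particular, $V$ avoids every facet hyperplane containing $c$. For $x\in V$, the ray from $c$ through $x$ thus meets $\partial\Delta\setminus\{c\}$ in exactly one point. That point belongs to $Z$ and is interior to a facet, which the ray crosses transversally. Varying $x$ slightly, we see that some $Z_j$ contains a relatively open piece of its facet.

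The product $Z_j$ begins with two of $a_0,a_1,a_2$. Each point of $Z_j$ therefore lies in the convex hull of the remaining vertices of the facet and a point of $T$ on the edge joining these two. For an interior point of the facet, barycentric coordinates determine the point on the edge. Hence $T$ contains an interval of that edge. The edge is not vertical in the chart, so the added crossing requirement puts an interval into $J$.

If $\Sigma$ is not plain, then $J$ is closed under $x\mapsto x/2$ and $x\mapsto(x+1)/2$. It therefore contains a dense open subset of $[0,1]$, and Lemma 4.1 shows that $\Sigma$ is solvable. Apply Lemma 2.4(b). ∎

**Corollary 4.5.** *Let $n\ge2$. Each of $\mathrm{ML}_1(T)$, $\mathrm{ML}(T)$, $\mathrm{Th}^3_1(T)$ and $\mathrm{Th}(T)$ is $\Pi^2_1$-complete for $T=\mathbb R^n$ and for $T=[0,1]^n$. Each is $\Pi^1_1$-complete for $T=\mathbb Q^n$ and for $T=\mathbb A^n$, where $\mathbb A$ is the field of real algebraic numbers.*

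*Proof.* Theorem 4.3 gives hardness. The first two structures are definable in second-order arithmetic, with points coded by elements of $2^\omega$. Universal quantification over predicates then gives a $\Pi^2_1$ definition of $\mathrm{Th}(T)$. The last two structures have computable presentations, which gives a $\Pi^1_1$ definition. ∎

In particular, the bound in Theorem 4.4(a) is optimal.

The modality $\circ^*$ of strict betweenness also has a $\Pi^2_1$-complete one-letter logic over $\mathbb R^n$. Indeed, $\Diamond A=A\cup(A\circ^*\top)$ is the whole space whenever $A\neq\emptyset$, so $A\circ B=(A\circ^*B)\cup(A\cap\Diamond B)\cup(B\cap\Diamond A)$.

**Corollary 4.6.** *There is a one-letter modal formula which, provably in ZFC, is satisfiable over $(\mathbb R^2,\beta)$ iff the continuum hypothesis holds.*

*Proof.* The continuum hypothesis holds iff $2^\omega$ has a linear order in which every element has countably many predecessors. This is a $\Sigma^2_1$ statement. Apply to it the reduction of Theorem 4.3, whose correctness was proved in ZFC. ∎

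### 4.3 Decidable cases

The number of predicates cannot be reduced, since the first-order theory of $(\mathbb R^n,\beta)$ is decidable [16].

The number of variables cannot be reduced either. With two variables, every $\beta$-atom is trivially true or equivalent to an equality. What remains is monadic logic with equality, which is decidable over any fixed set.

As noted in [14], the dimension cannot be lowered. The universal monadic theory of $(\mathbb R,<)$ is decidable [5], and relativising to an interval shows that $\mathrm{Th}(T)$ is decidable for every convex $T$ of dimension at most one. Thus, for every nonempty convex set, either the full theory is decidable or the one-letter modal logic is already $\Pi^2_1$-hard.

Finally, Theorem 4.4(a) has no modal analogue.

**Proposition 4.7.** *There is a countable set $T$ with $\mathbb Q^2\subseteq T\subseteq\mathbb R^2$ such that $\mathrm{ML}(T)$ is decidable, although $\mathrm{Th}^3_1(T)$ is $\Pi^1_1$-hard.*

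*Proof.* Consider the frames $(W,\rho)$ in which $\rho(x,x,y)$ always holds and $\rho(x,y,z)$ implies $\rho(z,y,x)$. Let $\Lambda$ be their logic, with $\circ$ evaluated at the middle argument. The least filtration [4] preserves both properties. So $\Lambda$ is decidable and is determined by its finite frames. Clearly $\Lambda\subseteq\mathrm{ML}(T)$ for every $T$.

Start with $\mathbb Q^2$. At stage $m$, select an existing point $x_m$, in such a way that every point is eventually selected infinitely often. Take a line through $x_m$ containing no other existing point. On this line add points $y_m,z_m$, on opposite sides of $x_m$, that lie on no line through two existing points. These choices are possible by countability. In the resulting set $T$, three distinct collinear points either all lie in $\mathbb Q^2$ or form a set $\{y_m,x_m,z_m\}$.

Let $(W,\rho)$ be a finite frame as above. Define $f:T\to W$ to have a constant value $w$ on $\mathbb Q^2$. At stage $m$, choose $f(y_m)$ and $f(z_m)$ so that $\rho(f(y_m),f(x_m),f(z_m))$ holds, using every possible pair for every point in the course of the construction. Then $f$ is a bounded morphism. It is onto, because $\rho(w,w,u)$ holds for all $u\in W$. Hence $\mathrm{ML}(T)=\Lambda$. The second assertion is Theorem 4.4(a). ∎

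## 5 Geometric structures with finite or semialgebraic predicates

The same construction transfers the finite-predicate bound of [14, 15] to the small fragments. Let $\mathcal C$ be any family of semialgebraic subsets of $T$ that includes all finite subsets. A superscript $\mathcal C$ indicates that predicates and letters range over $\mathcal C$ only.

**Theorem 5.1.** *If $T$ is $K$-convex of dimension at least two, then $\mathrm{ML}_1(T)^{\mathcal C}$ is $\Pi^0_1$-hard. If $T$ extends linearly in $2D$, then $\mathrm{Th}^3_1(T)^{\mathcal C}$ is $\Pi^0_1$-hard.*

*Proof.* By Trakhtenbrot's theorem [17], finite satisfiability of relational first-order sentences is $\Sigma^0_1$-complete. Given a sentence $\varphi$ not involving $S_0,S_1$, apply the construction of Theorem 4.3 or Theorem 4.4(a) to the plain system $\Sigma_\varphi$.

Suppose that $\varphi$ has a model with $m$ elements. The set $D=\{0^\omega\}\cup\{0^i10^\omega\mid i<m-1\}$ is admissible and has $m$ elements. Lemma 2.3(b) gives a rational solution in finite sets. The value $p=L\cup E$ constructed from it is finite.

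Conversely, suppose that a semialgebraic value of $p$ satisfies the resulting condition or sentence. Then the solution given by Lemma 4.1 consists of semialgebraic sets. The set $C=|D|$ contains no interval, because its members have only the digits $0$ and $1$ in base $b\ge5$. So $C$ is finite, and $\varphi$ has a finite model by Lemma 2.3(a). ∎

**Corollary 5.2.** *Let $n\ge2$, and let $\mathcal C$ consist of the finite subsets, the finite unions of polytopes, or the semialgebraic subsets of $\mathbb R^n$. Then $\mathrm{ML}_1(\mathbb R^n)^{\mathcal C}$ and $\mathrm{Th}(\mathbb R^n)^{\mathcal C}$ are $\Pi^0_1$-complete.*

*Proof.* Hardness follows from Theorem 5.1. For the upper bound, fix a bound on the number of points, on the number of vertices, or on the number and degrees of the defining polynomials. Validity for predicates within this bound is a sentence about the real field, and is decidable uniformly in the bound [16]. ∎

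## 6 Conclusions

The monadic $\Pi^1_1$-theory of the affine real plane is $\Pi^2_1$-complete, and its content is not settled by ZFC if ZFC is consistent. Both facts already hold for the modal logic of betweenness with one letter. For the class of sets introduced in [14], the optimal general lower bound is $\Pi^1_1$, and it is attained with one predicate and three variables.

One case is not settled here. Theorem 4.4 gives $\Pi^2_1$-hardness for every planar set containing a solid triangle. In higher dimensions it additionally requires the set to be $G_\delta$ or to have an interior point in its affine hull. We do not know whether containing a triangle suffices in general.
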